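\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\LE{\mathcal E}
\def\Ol{\Omega_\ell}
\def\On{\Omega_{n\ell}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Sharp solvability conditions for local and nonlocal energy-based coupling models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the well-posedness of the two local/nonlocal couplings of Acosta, Bersetche and Rossi, both for scalar equations and for elasticity coupled with peridynamics. For the coupling via source terms with a Lipschitz local region, existence is equivalent to uniqueness for every measurable kernel. The same model is well posed for all partitions of the domain, however irregular, exactly when the support of the kernel contains a neighborhood of the origin. We also find the optimal order of its coercivity constant in terms of the horizon and the thickness of the nonlocal region. The dependence on the thickness is linear in the scalar case, while a cubic term appears in elasticity.
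\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide exactly when the local/nonlocal energies introduced by Acosta, Bersetche and Rossi in \cite{ABR} have a minimizer, and to find the best possible coercivity estimate for the first of them. We treat scalar problems and elasticity together.

Integral operators are used to model long-range diffusion \cite{AMRT} and, in peridynamics, solids that may crack \cite{Sil}. When such effects are confined to a region $\On\subset\Omega$, it is natural to keep a differential equation in the remaining region $\Ol$; see \cite{SUR} for a survey. In \cite{ABR} the two regions are coupled through an energy. In the first model $\On$ interacts with all of $\Ol$ through a kernel $J$. In the second it interacts with a hypersurface $\Gamma\subset\partial\Ol$ through a kernel $G$. Existence and uniqueness are proved there under the following hypotheses:
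\begin{itemize}
\item $(J1)$ $J$ is bounded below by a positive constant in a ball $B_{2\delta}$, and $(J2)$ convolution with $J$ is compact in $L^2(\On)$;
\item $(1)$ $\Ol$ is connected and Lipschitz, and $(2)$ $\On$ is $\delta$-connected, that is, any two of its points are joined by a chain in $\On$ with steps shorter than $\delta$;
\item $(P1)$ $\dist(\Ol,\On)<\delta$ in the first model; $(P2)$ $\dist(\Gamma,\On)<\delta$ and $(G1)$ the analogue of $(J1)$ for $G$ in the second.
\end{itemize}
A remark in \cite{ABR} allows finitely many components, suitably chained.

Hypotheses of this kind are kept in the later work on scalar Neumann problems \cite{ABR2,ABCR}. In \cite{ABR2} the coercivity constant is estimated by means of a covering of the domain. Scalar couplings with fractional kernels are studied in \cite{ABR2,BC}. In \cite{GQR} the coupled energy is compared with a purely nonlocal one when $\Ol$ is smooth and convex, and \cite{dSOR} contains a Poincar\'e inequality for rescaled kernels in one dimension. More is known when there is no local region. The scalar Poincar\'e inequality then holds for every nontrivial even kernel \cite{Fog}. For its peridynamic counterpart see \cite{MD} and, for kernels that are positive on a cone, \cite{KMS}.

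Here we replace these sufficient conditions by necessary and sufficient ones. For the first model it turns out that $(J2)$, $(1)$, $(2)$ and $(P1)$ can all be dropped, and that $(J1)$ can be relaxed to the sharp condition that $0$ is an interior point of $\supp J$. With a Lipschitz local region no condition on $J$ is needed beyond the obviously necessary one, that no part of the body is detached from the rest. We then ask how the coercivity constant depends on the partition. For a domain of size $d$, a horizon $\delta\le d$ and a nonlocal region of relative thickness $\theta$, its worst possible order is
\[
\frac{\theta}{d^2}\quad\text{for scalar problems},\qquad\qquad
\min\Big\{\frac{\theta}{d^2},\frac{\theta^3}{\delta^2}\Big\}\quad\text{for elasticity}.
\]

\medskip

Section \ref{sec:main} contains the setting and the statements. The solvability conditions are proved in Section \ref{sec:exist} and the optimal estimates in Section \ref{sec:const}. Section \ref{sec:ext} discusses extensions and the cases that remain open.

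\section{Main Results}\label{sec:main}

Let $\Omega\subset\RR^N$ be open and bounded. A \emph{partition} of $\Omega$ consists of a nonempty open set $\On\subset\Omega$ with $|\Omega\cap\partial\On|=0$ and of the set $\Ol=\Omega\setminus\overline{\On}$. We call it \emph{Lipschitz} if $\Ol$ has Lipschitz boundary. In that case $\Ol$ has finitely many components, with disjoint closures, and $\sigma$ denotes the surface measure on $\partial\Ol$. The kernel $J:\RR^N\to[0,\infty)$ is even and measurable, and $\supp J$ is its essential support. In the second model the partition is always Lipschitz, $\Gamma\subset\partial\Ol$ is a Borel set and $G:\On\times\Gamma\to[0,\infty)$ is measurable.

We use one notation for the two kinds of problems.
\begin{itemize}
\item \emph{Scalar case.} $U$ is real valued, $\LE(U)=\nabla U$, $\xi(h)=1$, $RM$ is the space of constants, and $\Xi(U)=\frac12\int_{\Ol}|\nabla U|^2$.
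\item \emph{Vectorial case.} $U$ takes values in $\RR^N$, $\LE(U)=\frac12(\nabla U+\nabla U^T)$, $\xi(h)=h$, $RM=\{Mx+b:M^T=-M\}$, and $\Xi(U)=\int_{\Ol}\mu|\LE(U)|^2+\frac\lambda2(\operatorname{div}U)^2$ with $\mu,\lambda>0$.
\end{itemize}
In both cases we put
\[
\Phi_U(x,y)=\xi(x-y)\cdot(U(x)-U(y)),\qquad K(h)=J(h)\,\xi(h)\otimes\xi(h).
\]
With $D=\RR^N\setminus\overline{\On}$, the admissible functions are
\[
H=\big\{U\in L^2(\RR^N):\ U=0\text{ a.e. in }\RR^N\setminus\Omega,\ \ \LE(U)\in L^2(D)\big\},
\]
where $\LE(U)$ is taken in the sense of distributions in $D$. For a Lipschitz partition, Korn's inequality gives $U\in H^1(\Ol)$, and we require in addition that its trace vanish $\sigma$-a.e. on $\partial\Omega\cap\partial\Ol$. Then $H$ is the space used in \cite{ABR}. Values on $\Gamma$ are always traces from $\Ol$.

The energies of the two models are $E_k(U)=\Xi(U)+\frac12\mathcal N_k(U)-\int_\Omega F\cdot U$, $k=1,2$, where
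\begin{align*}
\mathcal N_1(U)&=\int_{\On}\int_{\RR^N}J(x-y)\,\Phi_U(x,y)^2\,dy\,dx,\\
\mathcal N_2(U)&=\int_{\On}\int_{\RR^N\setminus\Ol}J(x-y)\,\Phi_U(x,y)^2\,dy\,dx+\int_{\On}\int_\Gamma G(x,z)\,\Phi_U(x,z)^2\,d\sigma(z)\,dx.
\end{align*}
The value $+\infty$ is allowed. A pair of points in one of these domains of integration at which the kernel is positive is called a \emph{bond}. We set
\[
Q_k(U)=\int_{\Ol}|\LE(U)|^2\,dx+\mathcal N_k(U),\qquad
\Lambda_k=\inf_{U\in H\setminus\{0\}}\frac{Q_k(U)}{\|U\|_{L^2}^2}.
\]
A model is \emph{well posed} if $E_k$ has a unique minimizer in $H$ for every $F\in L^2(\Omega)$. This is equivalent to $\Lambda_k>0$ (Lemma \ref{lem:direct}). The first variation of $E_k$ vanishes at the minimizer in every direction of finite energy, which is the weak form of the coupled equations of \cite{ABR}.

\begin{definition}
A set $S\subset\Omega$ of positive measure is \emph{floating} if $\chi_S$ belongs to the scalar space $H$ and the scalar form $Q_k$ vanishes at $\chi_S$.
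\end{definition}

Thus $S$ floats if $\chi_S$ is constant on each component of $D$, satisfies the boundary condition, and almost no bond joins $S$ to its complement. This depends only on the sets where the kernels are positive. The matrices
\[
A_1(y)=\int_{\On}K(x-y)\,dx,\qquad
A_2(x)=\int_{\RR^N\setminus\Ol}K(x-y)\,dy+\int_\Gamma G(x,z)\,\xi(x-z)\otimes\xi(x-z)\,d\sigma(z)
\]
measure the stiffness of the bonds attached to a point. Consider the following conditions.
\begin{itemize}
\item[$(I)$] $J|\xi|^2\in L^1(\RR^N)$ and, in the second model, $\operatorname{ess\,sup}_{z\in\Gamma}\int_{\On}G(x,z)|\xi(x-z)|^2dx<\infty$.
\item[$(C)$] There is no floating set.
\item[$(S1)$] There is $c>0$ such that $\int_{\Ol}\big(|\LE(U)|^2+A_1U\cdot U\big)\ge c\int_{\Ol}|U|^2$ for all $U\in H$.
\item[$(S2)$] There is $c>0$ such that $A_2(x)\ge c\,Id$ for a.e. $x\in\On$.
\end{itemize}
Unless otherwise stated, each result holds in both the scalar and the vectorial case.

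\begin{theorem}\label{thm:general}
Assume $(I)$. The first model, on an arbitrary partition, is well posed if and only if $(C)$ and $(S1)$ hold. The second model is well posed if and only if $(C)$ and $(S2)$ hold.
\end{theorem}

The remaining theorems do not assume $(I)$.

\subsection{First model. Coupling via source terms}

\begin{theorem}\label{thm:lip}
Let $J$ be arbitrary.
\begin{enumerate}
\item[(a)] On a Lipschitz partition, the first model is well posed if and only if $(C)$ holds, and if and only if $0$ is the only minimizer for $F=0$.
\item[(b)] It is well posed for every Lipschitz partition of every $\Omega$ if and only if $0\in\supp J$.
\end{enumerate}
\end{theorem}

In particular, on a Lipschitz partition the scalar and the elastic problems are well posed for exactly the same kernels.

\begin{theorem}\label{thm:rough}
If $0$ is an interior point of $\supp J$, the first model is well posed for every partition of $\Omega$. Conversely, if $J\in L^1_{loc}(\RR^N\setminus\{0\})$ and the first model is well posed for every partition of a given $\Omega\ne\emptyset$, then $0$ is an interior point of $\supp J$.
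\end{theorem}

Here $\Ol$ may have cusps and infinitely many components, and Korn's inequality may fail in it. The kernel may be singular, and it may vanish on a set of positive measure in every ball.

For the quantitative result we normalize $(J1)$. Let $J_\delta=\delta^{-N-2}\chi_{B_{2\delta}}$ in the scalar case and $J_\delta=\delta^{-N-4}\chi_{B_{2\delta}}$ in the vectorial case. With these factors the nonlocal and the local energies have the same order as $\delta\to0$. The \emph{thickness} of $\On$ is
\[
\theta=\inf_{x\in\On}\frac{|\On\cap B_\rho(x)|}{|B_\rho|},\qquad \rho=\frac{\delta}{15}.
\]
The quotient is continuous and positive on the compact set $\overline{\On}$, so $\theta\in(0,1]$ for every partition. Let $\kappa_\delta$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega+B_{2\delta}$.

\begin{theorem}\label{thm:const}
There is $c=c(N)>0$ such that, for every $\Omega$, every partition, every $\delta>0$ and every $J\ge J_\delta$,
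\begin{align}
\Lambda_1&\ge c\,\theta\,\kappa_\delta&&\text{in the scalar case},\label{eq:sc}\\
\Lambda_1&\ge c\,\min\{\theta\,\kappa_\delta,\ \theta^3\delta^{-2}\}&&\text{in the vectorial case}.\label{eq:vec}
\end{align}
Both bounds are optimal. Namely, let $\Omega=B_d$, $0<\delta\le d$, $J=J_\delta$ and $t\in(0,1]$. In each case there is a Lipschitz partition for which $\theta$ is comparable to $t$ and the two sides of the inequality are comparable, with constants depending only on $N$.
\end{theorem}

\begin{remark}
Suppose that $|\On\cap B_r(x)|\ge c r^N$ for $x\in\On$ and small $r$, as happens when $\On$ is Lipschitz. Then $\Lambda_1$ stays bounded below as $\delta\to0$, with no assumption on $\Ol$.
\end{remark}

\subsection{Second model. Coupling via flux terms}

Let $W=\RR^N\setminus\overline{\Ol}$. Consider the finite graph whose vertices are the components of $\Ol$ and of $W$. Two vertices are adjacent if a set of bonds of positive measure joins them, each point of $\Gamma$ being counted with the component of $\Ol$ that it bounds. A component $\omega$ of $\Ol$ is \emph{clamped} if $\sigma(\partial\omega\cap\partial\Omega)>0$. A component $\omega$ of $W$ is clamped if $|\omega\setminus\Omega|>0$.

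\begin{theorem}\label{thm:flux}
Let $0$ be an interior point of $\supp J$ and let $G$ be arbitrary. The second model is well posed if and only if $(C)$ holds, and if and only if every vertex of the graph is connected to a clamped one.
\end{theorem}

\begin{remark}
The hypotheses of \cite{ABR} imply $(C)$. By $(1)$, $(2)$, $(J1)$, $(G1)$ and $(P2)$, the only possible floating set is $\Omega$. Take $x_0\in\overline\Omega$ with maximal first coordinate. If $x_0\in D$, then $\chi_\Omega$ is not locally constant in $D$. If $x_0\in\overline{\On}$, then $\On$ is bonded to the exterior. So $\Omega$ does not float.
\end{remark}

\begin{remark}
For general kernels $(S2)$ does not follow from $(C)$, and the scalar and vectorial cases differ. Take $\Omega=(0,1)^{N-1}\times(-1,1)$, $\On=\Omega\cap\{x_N>0\}$, $\Gamma=\Omega\cap\{x_N=0\}$, $J=0$ and $G=1$. There is no floating set. In the scalar case $A_2=1$ and the problem is well posed. In the vectorial case $A_2e_N\cdot e_N=x_N^2$, so existence fails for some $F\in L^2$.
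\end{remark}

\section{Existence and uniqueness}\label{sec:exist}

We recall Korn's inequalities (see \cite{AD}). If $O$ is a bounded Lipschitz open set, then $\{U\in L^2(O):\LE(U)\in L^2(O)\}=H^1(O)$ with equivalent norms. If $O$ is also connected, then
\begin{equation}\label{eq:korn}
\inf_{R\in RM}\|U-R\|_{L^2(O)}\le C(O)\,\|\LE(U)\|_{L^2(O)}.
\end{equation}
For $V\in H^1(\RR^N)$ with compact support,
\begin{equation}\label{eq:korn0}
\|\nabla V\|_{L^2}^2\le2\|\LE(V)\|_{L^2}^2 .
\end{equation}
In particular every $U\in H$ belongs to $H^1_{loc}(D)$, and so $\LE(U)=0$ a.e. in $D\setminus\Ol$.

\begin{lemma}\label{lem:direct}
If $U_n\in H$, $U_n\rightharpoonup U$ in $L^2$ and $Q_k(U_n)$ is bounded, then $U\in H$ and $Q_k(U)\le\liminf Q_k(U_n)$. Model $k$ is well posed if and only if $\Lambda_k>0$.
\end{lemma}

\begin{proof}
We have $\LE(U_n)\rightharpoonup\LE(U)$ in $L^2(D)$. For a Lipschitz partition we also have $U_n\rightharpoonup U$ in $H^1(\Ol)$, so the traces converge in $L^2(\partial\Ol)$. Hence $U\in H$. The functional $\mathcal N_k$ is convex and, by Fatou's lemma, lower semicontinuous for the strong convergence of functions and traces. It is therefore weakly lower semicontinuous. This proves the first assertion, and the same assertion for $\Xi+\frac12\mathcal N_k$, which is comparable to $Q_k$.

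If $\Lambda_k>0$, the direct method gives a minimizer, which is unique by strict convexity. Conversely, suppose that $E_k$ is bounded below for every $F$. Then $\int F\cdot U$ is bounded on $\{U\in H:Q_k(U)\le1\}$ for every $F$. By the Banach--Steinhaus theorem this set is bounded in $L^2$, that is, $\Lambda_k>0$.
\end{proof}

The next lemma shows that uniqueness is a scalar question, whatever the kernels.

\begin{lemma}\label{lem:zero}
There is $U\in H\setminus\{0\}$ with $Q_k(U)=0$ if and only if there is a floating set.
\end{lemma}

\begin{proof}
If $S$ floats, take $U=e\chi_S$ with $e\neq0$ constant. Conversely, let $U\ne0$ and $Q_k(U)=0$. We claim that $S=\{U\neq0\}$ floats. This is clear in the scalar case, so let $U$ be a vector field.

On each component of $D$, $U$ agrees with an element of $RM$. The zero set of a nonzero element of $RM$ is empty or an affine subspace of codimension at least two. Hence $\chi_S$ is constant on each component of $D$. For a Lipschitz partition it also follows that the trace of $\chi_S$ is the characteristic function of the set where the trace of $U$ is nonzero. Thus $\chi_S$ belongs to the scalar space $H$.

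For almost every bond with ends $p\in S$ and $q\notin S$ we have $(p-q)\cdot U(p)=0$. So, for fixed $p$, the point $q$ lies in a hyperplane through $p$. If $q$ is integrated with respect to Lebesgue measure, Fubini's theorem shows that these bonds form a null set. It remains to consider $p\in\On$ and $q\in\Gamma$. Distinct hyperplanes meet in a $\sigma$-null set and $\sigma$ is finite, so only countably many hyperplanes have positive $\sigma$-measure. Almost every $p$ lies outside their union, and again the bonds form a null set.
\end{proof}

Let $Y_1=\RR^N$ and $Y_2=\RR^N\setminus\Ol$. As in \cite{MD,ABR}, we split the nonlocal operator into a multiplication and a compact part.

\begin{lemma}\label{lem:split}
Assume $(I)$ and $(C)$. Let $U_n\in H$ satisfy $\|U_n\|_{L^2}=1$ and $Q_k(U_n)\to0$. Then
\begin{equation}\label{eq:split}
\int_{\On}\int_{Y_k}\big(K(x-y)U_n(x)\cdot U_n(x)+K(x-y)U_n(y)\cdot U_n(y)\big)\,dy\,dx\to0 .
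\end{equation}
If the partition is Lipschitz, then also $U_n\to0$ in $H^1(\Ol)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:direct} and \ref{lem:zero}, every weak limit point of $U_n$ is zero. So $U_n\rightharpoonup0$ in $L^2$. Convolution with $K$ is compact in $L^2(\Omega)$: by Young's inequality it is a norm limit of convolutions with bounded kernels, which are Hilbert--Schmidt. Hence $\int_{\On}U_n\cdot K*(\chi_{Y_k}U_n)\to0$. Expanding the square in $\int_{\On}\int_{Y_k}J\Phi_{U_n}^2\to0$ gives \eqref{eq:split}. The last assertion follows from $\LE(U_n)\to0$, Korn's inequality and Rellich's theorem.
\end{proof}

To remove $(I)$ we will use the truncated kernels
\[
J_0(h)=\min\{J(h),e^{-|h|}\},\qquad G_0=\min\{G,1\}.
\]
They satisfy $(I)$, they have the same supports and the same floating sets as $J$ and $G$, and they give a smaller $Q_k$.

\begin{lemma}\label{lem:cont}
Let $J$ and $J|\xi|^2$ be integrable, with $B_r\subset\supp J$. Let $O$ be a nonempty open set and $O^r=\{y:\dist(y,O)<r\}$.
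\begin{enumerate}
\item[(a)] The matrix $\int_OK(x-y)\,dx$ is continuous in $y$ and positive definite for $y\in O^r$.
\item[(b)] Let $O'\subset O^r$ be open and let $u$ be a characteristic function with $J(x-y)(u(x)-u(y))=0$ a.e. in $O\times O'$. Then $u$ is a.e. constant on each component of $O'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convolution of an integrable function with a bounded one is continuous. If $y\in O^r$, then $O\cap B_r(y)$ is open and nonempty, so $J(\cdot-y)>0$ on a subset of it of positive measure. Such a subset is not contained in a hyperplane, and (a) follows. In (b), integration in $x$ gives $u=(J*(u\chi_O))/(J*\chi_O)$ a.e. in $O'$. The right-hand side is continuous in $O'$, so it takes only the values $0$ and $1$ and is locally constant.
\end{proof}

\subsection{First model. Coupling via source terms}

\begin{proof}[Proof of Theorem \ref{thm:general} for the first model]
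Let $\Lambda_1>0$. Then $(C)$ holds by Lemma \ref{lem:zero}. For $U\in H$ we have $\chi_{\Ol}U\in H$, and $Q_1(\chi_{\Ol}U)$ is the left-hand side of $(S1)$. So $(S1)$ holds.

Conversely, assume $(C)$ and $(S1)$, and suppose that $\|U_n\|_{L^2}=1$ and $Q_1(U_n)\to0$. The kernel $J$ is not a.e. zero, since otherwise $\On$ would float. Hence $\int_{\RR^N}K$ is positive definite, and the first term in \eqref{eq:split} gives $U_n\to0$ in $L^2(\On)$. The second term gives $\int_{\Ol}A_1U_n\cdot U_n\to0$. By $(S1)$, $U_n\to0$ in $L^2(\Ol)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
(a) By Lemma \ref{lem:zero} it is enough to show that $(C)$ implies $\Lambda_1>0$. Replace $J$ by $J_0$ and repeat the previous argument. The convergence $U_n\to0$ in $L^2(\Ol)$ now comes from Lemma \ref{lem:split}, so $(S1)$ is not needed.

(b) If $J=0$ a.e. in $B_r$, take $\Omega=B_{r/2}$ and $\Ol=B_{r/4}$. Then $\Ol$ floats.

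Now let $0\in\supp J$, and suppose that $S$ floats in a Lipschitz partition. Put $u=\chi_S$. Let $\omega$ be the union of the components of $\Ol$ contained in $S$, and let
\[
Z_s=\{z\in\partial\omega:\dist(z,\RR^N\setminus\Omega)\le s\}.
\]
The boundary condition gives $\sigma(Z_s)\to\sigma(\partial\omega\cap\partial\Omega)=0$ as $s\to0$.

By Fubini's theorem and the evenness of $J$, there are arbitrarily small $h\neq0$ such that $u(x+h)=u(x)$ for a.e. $x$ with $x\in\On$ or $x+h\in\On$. Take such an $h$, shorter than the distance between any two components of $\Ol$. Up to a null set, $u(x+h)\ne u(x)$ is then possible only if one of the two points lies in $\omega$ and the other lies outside $\Omega$. In that case the segment between them meets $Z_{|h|}$, so $x\in Z_{|h|}-[0,1]h$. By the area formula,
\[
\|u(\cdot+h)-u\|_{L^1}\le|h|\,\sigma(Z_{|h|}).
\]
Let $n$ be the least integer with $n|h|>\operatorname{diam}\Omega$. Then
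\[
2|S|=\|u(\cdot+nh)-u\|_{L^1}\le n\|u(\cdot+h)-u\|_{L^1}\le(\operatorname{diam}\Omega+|h|)\,\sigma(Z_{|h|}).
\]
Letting $h\to0$ gives $|S|=0$, a contradiction. So $(C)$ holds and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $B_r\subset\supp J$. We replace $J$ by $J_0$ and check the conditions of Theorem \ref{thm:general}.

If $S$ floats, then $\chi_S$ is locally constant in $D$. By Lemma \ref{lem:cont}(b) it is also locally constant in the $r$-neighborhood of $\On$. These two open sets cover $\RR^N$, so $\chi_S$ is constant. This is impossible, and $(C)$ holds.

By Lemma \ref{lem:cont}(a), $A_1\ge c\,Id$ on the compact set $T=\{y:\dist(y,\On)\le r/2\}$. Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=0$ near $\overline{\On}$ and $\eta=1$ outside $T$. For $U\in H$, the function $\eta U$ belongs to $H^1(\RR^N)$ and vanishes outside $\Ol$. By \eqref{eq:korn0} and Poincar\'e's inequality in a ball containing $\overline\Omega$,
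\[
\|\eta U\|_{L^2}\le C\|\LE(\eta U)\|_{L^2}\le C\big(\|\LE(U)\|_{L^2(\Ol)}+\|U\|_{L^2(\Ol\cap T)}\big).
\]
Since $\|U\|_{L^2(\Ol)}\le\|\eta U\|_{L^2}+\|U\|_{L^2(\Ol\cap T)}$, we obtain $(S1)$.

For the converse, suppose that $0$ is not an interior point of $\supp J$. After a translation, $0\in\Omega$. The open set $O=\Omega\setminus(\supp J\cup\{0\})$ has $0$ in its closure. Choose inductively closed balls $B'_k\subset O\cap B_{\varepsilon_k}$, where $0<\varepsilon_k\le1/k$ is less than the distance from $\bigcup_{j<k}B'_j$ to $\supp J\cup\{0\}$. These balls are disjoint, and
\begin{equation}\label{eq:nobond}
x-y\notin\supp J\qquad\text{for }x\in B'_j,\ y\in B'_k,\ j<k.
\end{equation}
Let $\omega_k$ be the open ball concentric with $B_k'$ and of half its radius.

For each $j$, take a sequence in the interior of $B_j'\setminus\overline{\omega_j}$ whose set of accumulation points is $\partial\omega_j$. Let $\Sigma_j$ be a union of small open balls centered at these points, with closures in that interior and radii tending to zero. The function $x\mapsto\int_{\omega_k}J(x-y)\,dy$ is locally bounded outside $\overline{\omega_k}$. So the radii can be taken small enough that
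\begin{equation}\label{eq:dust}
\int_{\Sigma_j}\int_{\omega_k}J(x-y)\,dy\,dx\le2^{-j}|\omega_k|\qquad\text{for }k=1,\dots,j.
\end{equation}
Put $\On=\bigcup_j\Sigma_j$. Its boundary is contained in the union of $\{0\}$ and countably many spheres, so it defines a partition. Each $\omega_k$ is a component of $D$. Hence $U_k=e\chi_{\omega_k}\in H$ for any constant $e$ with $|e|=1$. By \eqref{eq:nobond} and \eqref{eq:dust},
\[
Q_1(U_k)\le C\sum_{j\ge k}2^{-j}|\omega_k|=C\,2^{1-k}\|U_k\|_{L^2}^2 .
\]
Thus $\Lambda_1=0$.
\end{proof}

\subsection{Second model. Coupling via flux terms}

\begin{proof}[Proof of Theorem \ref{thm:general} for the second model]
Let $\Lambda_2>0$. Then $(C)$ holds by Lemma \ref{lem:zero}. For a measurable set $X\subset\On$ and a constant $e$ with $|e|=1$, the evenness of $J$ gives
\[
\Lambda_2|X|\le Q_2(e\chi_X)\le4\int_XA_2(x)e\cdot e\,dx .
\]
Letting $e$ range over a countable dense set, we get $(S2)$.

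Conversely, assume $(C)$ and $(S2)$, and suppose that $\|U_n\|_{L^2}=1$ and $Q_2(U_n)\to0$. By Lemma \ref{lem:split}, $U_n\to0$ in $H^1(\Ol)$, and hence in $L^2(\Gamma)$. By $(I)$,
\[
\int_{\On}\int_\Gamma G(x,z)\,|\xi(x-z)\cdot U_n(x)|^2\,d\sigma(z)\,dx\le2\mathcal N_2(U_n)+C\|U_n\|^2_{L^2(\Gamma)}\to0 .
\]
Adding the first term of \eqref{eq:split} gives $\int_{\On}A_2U_n\cdot U_n\to0$. By $(S2)$, $U_n\to0$ in $L^2(\On)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
Condition $(C)$ is necessary by Lemma \ref{lem:zero}. For its sufficiency, replace the kernels by $J_0$ and $G_0$. We have $A_2(x)\ge\int_WK(x-y)\,dy$ and $\overline{\On}\subset\overline W$. So Lemma \ref{lem:cont}(a) and compactness give $(S2)$, and Theorem \ref{thm:general} applies.

Now let $S$ float. For almost every pair in $W\times W$, either one of the points lies in $\On$ or both lie outside $\Omega$. Hence $J_0(x-y)(\chi_S(x)-\chi_S(y))=0$ a.e. in $W\times W$. By Lemma \ref{lem:cont}(b), $\chi_S$ is constant on each component of $W$. So, up to null sets, the floating sets are exactly the nonempty unions of vertices that contain no clamped vertex and are not adjacent to any vertex outside the union. This gives the last equivalence.
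\end{proof}

\section{The coercivity constant}\label{sec:const}

In this section $c$ and $C$ depend only on $N$. The change of variables $x\mapsto x/\rho$ leaves $\theta$ unchanged and multiplies $\Lambda_1$, $\kappa_\delta$ and $\delta^{-2}$ by $\rho^2$. For the lower bounds we may therefore assume that $\delta=15$, $\rho=1$ and, after changing $c$, that $J=\chi_{B_{30}}$.

Fix $U\in H$. Let $\mathcal L=N^{-1/2}\mathbb Z^N$, so that every point is within distance $1/2$ of $\mathcal L$. For $z\in\mathcal L$ put $B^z=B_{15}(z)$ and
\[
q_z=\int_{\Ol\cap B^z}|\LE(U)|^2\,dx+\int_{\On\cap B^z}\int_{B^z}\Phi_U(x,y)^2\,dy\,dx .
\]
The balls $B^z$ have bounded overlap and diameter $30$, so $\sum_zq_z\le CQ_1(U)$.

We approximate $U$ near each $z$ by an element of $RM$ and glue these approximations. This device is standard for Korn inequalities; see \cite{ADDLO,MS} for recent nonlocal versions. What matters here is that the two errors below carry different powers of $\theta$.

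\begin{lemma}\label{lem:glue}
Let $R_z\in RM$, $z\in\mathcal L$, satisfy
\begin{align}
\int_{B_1(z)}|U-R_z|^2&\le a\,q_z,\label{eq:a}\\
\int_{B_1(z)}|R_z-R_{z'}|^2&\le b\,(q_z+q_{z'})\qquad\text{whenever }|z-z'|<2.\label{eq:b}
\end{align}
Then $\|U\|_{L^2}^2\le C(a+b/\kappa_\delta)\,Q_1(U)$.
\end{lemma}

\begin{proof}
Let $\varphi_z\in C_c^\infty(B_1(z))$ be a nonnegative partition of unity with $|\nabla\varphi_z|\le C$, and put $V=\sum_z\varphi_zR_z$. By convexity and \eqref{eq:a}, $\|U-V\|_{L^2}^2\le CaQ_1(U)$. In $B_1(z)$ we have $\LE(V)=\LE\big(\sum_{z'}\varphi_{z'}(R_{z'}-R_z)\big)$, so
\[
|\LE(V)|\le C\sum_{|z'-z|<2}|R_{z'}-R_z|.
\]
Thus \eqref{eq:b} gives $\|\LE(V)\|_{L^2}^2\le CbQ_1(U)$. If $B^z\cap\Omega=\emptyset$, then $q_z=0$ and \eqref{eq:a} forces $R_z=0$. Hence $V\in C_c^\infty(\Omega+B_{30})$, and \eqref{eq:korn0} gives $\kappa_\delta\|V\|_{L^2}^2\le2\|\LE(V)\|_{L^2}^2$.
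\end{proof}

\subsection{The scalar case}

\begin{proof}[Proof of \eqref{eq:sc}]
If $B_3(z)\cap\On=\emptyset$, let $R_z$ be the mean of $U$ over $B_3(z)$. Otherwise $X=\On\cap B_4(z)$ has measure at least $\theta|B_1|$, and we let $R_z$ be the mean of $U$ over $X$. Poincar\'e's inequality in the first case and Jensen's in the second give
\[
\int_{B_3(z)}|U-R_z|^2\le C\theta^{-1}q_z.
\]
Since $B_1(z)\subset B_3(z')$ for $|z-z'|<2$, Lemma \ref{lem:glue} applies with $a=b=C\theta^{-1}$. Finally, $\kappa_\delta\le C$, because $\Omega+B_{30}$ contains a unit ball.
\end{proof}

\subsection{The vectorial case}

It is classical that $U$ is rigid in a ball $B$ if $\Phi_U=0$ in $B\times B$; see \cite{MD,ABR}, and \cite{MS} for quantitative forms. We need a version in which one of the two variables is confined to a small set.

\begin{lemma}\label{lem:rigid}
Let $B=B_{15}(0)$, let $X\subset B$ be measurable, and put
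\[
\alpha(X)=\min\Big\{\int_X(a_0+a\cdot x)^2\,dx:\ a_0^2+|a|^2=1\Big\}.
\]
Then $\alpha(X)\ge c|X|^3$, and for every $U\in L^2(B;\RR^N)$ there is $R\in RM$ with
\[
\alpha(X)\int_B|U-R|^2\le C\int_X\int_B\Phi_U(x,y)^2\,dy\,dx .
\]
\end{lemma}

\begin{proof}
Let $a_0^2+|a|^2=1$ and $s>0$. The set $\{x\in B:|a_0+a\cdot x|<s\}$ has measure at most $C_0s$, with $C_0=C_0(N)$. Indeed, if $|a|\ge1/60$ it lies in a slab of width $120s$, and otherwise it is empty for $s\le1/2$. Taking $s=|X|/(2C_0)$ gives $\alpha(X)\ge s^2|X|/2\ge c|X|^3$.

Let $P$ be the orthogonal projection of $L^2(B)$ onto the orthogonal complement of the affine functions. Put $g_0=P(y\cdot U(y))$ and $g=(PU_1,\dots,PU_N)$. In
\[
\Phi_U(x,y)=(x-y)\cdot U(x)+y\cdot U(y)-x\cdot U(y)
\]
the first term is affine in $y$. Hence $P\Phi_U(x,\cdot)=g_0-x\cdot g$, and
\begin{equation}\label{eq:proj}
\int_X\int_B\Phi_U^2\,dy\,dx\ge\int_B\int_X\big(g_0(y)-x\cdot g(y)\big)^2\,dx\,dy\ge\alpha(X)\big(\|g_0\|_{L^2}^2+\|g\|_{L^2}^2\big).
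\end{equation}
Write $U(y)=g(y)+Ty+R(y)$, with $T$ symmetric and $R\in RM$. The function $y\cdot R(y)$ is linear, so $P(y\cdot Ty)=g_0-P(y\cdot g)$. The linear map $T\mapsto P(y\cdot Ty)$ is injective on symmetric matrices. Therefore $|T|\le C(\|g_0\|_{L^2}+\|g\|_{L^2})$. The same bound then holds for $\|U-R\|_{L^2(B)}$, and \eqref{eq:proj} concludes the proof.
\end{proof}

This lemma alone would give $a=b=C\theta^{-3}$ in Lemma \ref{lem:glue}. The next one allows us to take $b=C\theta^{-1}$.

For $R\in RM$ put $|R|_z=\sup_{B^z}|R|$. Since $R$ is affine,
\begin{equation}\label{eq:norms}
|R|_z^2\le C\int_{B'}|R|^2\qquad\text{for every ball $B'\subset B^z$ of radius at least }1/2 .
\end{equation}
If $B'$ is an open ball disjoint from $\On$, then $B'\subset D$. We denote by $R_{B'}$ the $L^2(B')$-projection of $U$ onto $RM$. By \eqref{eq:korn},
\begin{equation}\label{eq:free}
\int_{B'}|U-R_{B'}|^2\le Cq_z\qquad\text{if }B'\subset B^z\text{ and }B'\cap\On=\emptyset .
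\end{equation}
A \emph{free ball} is an open ball of radius $4$ disjoint from $\On$.

\begin{lemma}\label{lem:two}
If $\mathcal B_1,\mathcal B_2$ are free balls with centers $p_1,p_2\in B_8(z)$, then
\[
|R_{\mathcal B_1}-R_{\mathcal B_2}|_z^2\le C\theta^{-1}q_z.
\]
\end{lemma}

\begin{proof}
Put $V=U-R_{\mathcal B_i}$, so that $\Phi_V=\Phi_U$. For $x\in B^z$,
\[
c|V(x)|^2\le\int_{\mathcal B_i}|(x-y)\cdot V(x)|^2\,dy\le2\int_{\mathcal B_i}\Phi_U(x,y)^2\,dy+C\int_{\mathcal B_i}|V|^2 .
\]
Integrate over $\On\cap B^z$ and use \eqref{eq:free}. Doing this for $i=1,2$, we find that $R=R_{\mathcal B_1}-R_{\mathcal B_2}$ satisfies
\begin{equation}\label{eq:tie}
\int_{\On\cap B^z}|R|^2\le Cq_z .
\end{equation}

Write $R(x)=Mx+b$, and let $\|M\|$ be the operator norm. We claim that there is $v$ with $|v|\le3$ such that the segment $L=[p_1+v,p_2+v]$ satisfies
\begin{equation}\label{eq:avoid}
|R(x)|\ge\|M\|\qquad\text{whenever }\dist(x,L)<2 .
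\end{equation}
If $M=0$, take $v=0$. Otherwise, since $M$ is skew-symmetric, there is a two-dimensional subspace $\Pi$ on which $M$ acts as $\|M\|$ times a rotation, and whose orthogonal projection $\pi$ commutes with $M$. Then $\pi R(x)=M(\pi x-o)$ for some $o\in\Pi$, so
\[
|R(x)|\ge\|M\|\,|\pi x-o|.
\]
Choose a unit vector $n\in\Pi$ with $n\cdot p_1=n\cdot p_2\ge n\cdot o$, and put $v=3n$. If $\dist(x,L)<2$, then $n\cdot(\pi x-o)\ge1$. This proves the claim.

The points $x$ in \eqref{eq:avoid} lie in $B^z$, and they satisfy $|R|_z\le|R(x)|+30\|M\|\le31|R(x)|$. If some $x_0\in\On$ has $\dist(x_0,L)<1$, then \eqref{eq:tie} gives
\[
\theta|B_1|\,|R|_z^2\le31^2\int_{\On\cap B_1(x_0)}|R|^2\le Cq_z .
\]
Otherwise all unit balls centered on $L$ are disjoint from $\On$. Take those centered at $17$ equally spaced points of $L$, including its ends. Consecutive ones share a ball of radius $1/2$, the first lies in $\mathcal B_1$, and the last lies in $\mathcal B_2$. Applying \eqref{eq:free} and \eqref{eq:norms} along this chain gives $|R|_z^2\le Cq_z$.
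\end{proof}

\begin{proof}[Proof of \eqref{eq:vec}]
Call $z\in\mathcal L$ \emph{dense} if no free ball has its center in $\overline{B_6(z)}$.

Let $z$ be dense, and translate it to the origin. Let $a_0^2+|a|^2=1$ with $a_0\ge0$. Put $p=6a/|a|$, or $p=0$ if $a=0$. There is $x_0\in\On\cap B_4(p)$, and in $B_1(x_0)\subset B_5(p)$ we have $a_0+a\cdot x\ge a_0+|a|\ge1$. Hence $\alpha(\On\cap B^z)\ge\theta|B_1|$, and Lemma \ref{lem:rigid} gives $R_z\in RM$ with
\begin{equation}\label{eq:dense}
\int_{B^z}|U-R_z|^2\le C\theta^{-1}q_z .
\end{equation}
If $z$ is not dense, choose a free ball $\mathcal B_z$ with center in $\overline{B_6(z)}$ and put $R_z=R_{\mathcal B_z}$.

We check \eqref{eq:a} with $a=C\theta^{-3}$. For dense $z$ it follows from \eqref{eq:dense}. For any other $z$ there is $R\in RM$ with
\[
\int_{B_{14}(z)}|U-R|^2\le C\theta^{-3}q_z.
\]
This follows from \eqref{eq:free} if $B_{14}(z)\cap\On=\emptyset$. Otherwise $|\On\cap B^z|\ge\theta|B_1|$, and it follows from Lemma \ref{lem:rigid}. Comparing $R$ and $R_z$ on $\mathcal B_z\subset B_{14}(z)$, we get $|R-R_z|_z^2\le C\theta^{-3}q_z$ from \eqref{eq:free} and \eqref{eq:norms}. This gives \eqref{eq:a}.

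We check \eqref{eq:b} with $b=C\theta^{-1}$. Let $|z-z'|<2$. If neither point is dense, apply Lemma \ref{lem:two}. Suppose that one of them, say $z$, is dense. Let $B'=B_1(z')$ if $z'$ is dense, and $B'=\mathcal B_{z'}$ if it is not. Then $B'\subset B^z$, and by \eqref{eq:dense} and \eqref{eq:free},
\[
\int_{B'}|R_z-R_{z'}|^2\le2\int_{B'}|U-R_z|^2+2\int_{B'}|U-R_{z'}|^2\le C\theta^{-1}(q_z+q_{z'}).
\]
By \eqref{eq:norms} the same bound holds for $|R_z-R_{z'}|_z^2$. Since $B^z$ contains both $B_1(z)$ and $B_1(z')$, we obtain \eqref{eq:b}.

Lemma \ref{lem:glue} now gives $\|U\|_{L^2}^2\le C(\theta^{-3}+\theta^{-1}\kappa_\delta^{-1})Q_1(U)$, which is \eqref{eq:vec}.
\end{proof}

\subsection{Optimality}

\begin{proof}[End of the proof of Theorem \ref{thm:const}]
We return to the original scale, with $\Omega=B_d$, $\delta\le d$ and $J=J_\delta$. Then $\kappa_\delta$ is comparable to $d^{-2}$. It suffices to give two Lipschitz partitions with $ct\le\theta\le Ct$: one with $\Lambda_1\le Ctd^{-2}$ in both cases, and one with $\Lambda_1\le Ct^3\delta^{-2}$ in the vectorial case.

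\emph{Concentric shells.} Let $n=\lfloor d/\rho\rfloor\ge15$ and
\[
\On=\bigcup_{k=1}^{n-1}\big\{k\rho<|x|<(k+t/2)\rho\big\}.
\]
Integration in polar coordinates gives $ct\le\theta\le Ct$ and $|\On|\le Ctd^N$. Let
\[
U(x)=\big(n-1-\lfloor|x|/\rho\rfloor\big)_+\,e,
\]
with $e$ constant and $|e|=1$. This function is constant on each component of $\Ol$ and vanishes near $\partial\Omega$. Also $|U(x)-U(y)|\le31$ for $|x-y|\le2\delta$, so $Q_1(U)\le C\delta^{-2}|\On|$. In $B_{d/2}$ we have $|U|\ge n/3\ge d/\delta$, so $\|U\|_{L^2}^2\ge c\,d^{N+2}\delta^{-2}$. Hence $\Lambda_1\le Ctd^{-2}$.

\emph{A thin plate with an inclusion.} Write $x=(x',x_N)$ and let
\[
Z=\{|x'|<\rho,\ |x_N|<t\rho\},\qquad\omega=B_{t\rho/6},\qquad\On=Z\setminus\overline\omega .
\]
For $x\in Z$, the set $Z\cap B_\rho(x)$ contains $x+(Z-x)/3$, which has measure $3^{-N}|Z|$. On the other hand, $|\omega|\le6^{-N}|Z|$. Hence $ct\le\theta\le Ct$. The field $U=e_N\chi_\omega$ belongs to $H$, and
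\[
Q_1(U)=\delta^{-N-4}\int_{\On}\int_\omega(x_N-y_N)^2\,dy\,dx\le\delta^{-N-4}\,|Z|\,|\omega|\,(2t\rho)^2\le Ct^3\delta^{-2}\|U\|_{L^2}^2 .\qedhere
\]
\end{proof}

The second example explains the cubic term. All the bonds that hold the inclusion are almost parallel to the plate, so they barely resist a normal displacement.

\section{Possible extensions of our results}\label{sec:ext}

\subsection{Inhomogeneous materials}
Multiplying the local density and the kernels by measurable coefficients that are bounded above and away from zero gives a comparable quadratic form. All the results remain true, with constants that depend on those bounds.

\subsection{Singular kernels}
Theorems \ref{thm:lip}, \ref{thm:rough} and \ref{thm:flux} allow arbitrarily singular kernels. One case is left without an exact criterion: $(I)$ fails, $0$ is not an interior point of $\supp J$, and either the partition is not Lipschitz or the coupling is through $\Gamma$. There $(C)$ is still necessary, and Theorem \ref{thm:general} applied to any smaller kernels satisfying $(I)$ gives a sufficient condition.

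\subsection{The constant in the second model}
Theorem \ref{thm:const} concerns the coupling via source terms. For the flux coupling the constant also depends on the geometry of $\Ol$ and $\Gamma$, and we have not determined its optimal order.

\end{document}
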